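# Stabilizing photonic Laughlin states at the loss limit through the total angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a time-independent dissipative dynamics that holds a Laughlin state of $N$ photons with infidelity $NG$, to leading order in $NG$ and $1/N$. Here $G$ is the ratio of the loss rate to the refilling rate. Frequency-selective pumping alone gives $N^2G/2$. The largest droplet that can be held at fixed fidelity thus grows from order $G^{-1/2}$ to order $G^{-1}$, which is optimal at a given refilling rate. The additional resources are an orbital-selective pump and a register coupled to the photon number and the total angular momentum. The bounds are proved for all $N$ in the limit of a narrow pump line.

*Introduction.—* Experiments have produced a two-photon Laughlin state [1] and have protected a photonic Mott insulator against loss [2]. Protecting a large Laughlin state is harder. The standard proposal is a narrow-band incoherent pump, which adds a photon only when this costs no interaction energy [3,4]. Umucalılar, Simon and Carusotto [5] combined it with a step potential in the angular momentum basis. For a narrow pump line they obtained the steady-state fidelity

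$$
F_{\rm step}=\Big[1+\sum_{q=1}^{N}\binom{N+q}{2q}G^q\Big]^{-1},\tag{1}
$$

where $G$ is the ratio of loss to emission. The infidelity starts as $N(N+1)G/2$, so a fixed fidelity requires $N\lesssim G^{-1/2}$.

Kurilovich *et al.* [6] explained this behavior. A lost photon leaves a hole that is easy to refill. Further losses and refills can, however, split it into two distant quasiholes, which the pump cannot remove. They asked whether a protocol could purge these quasiholes. Later reservoir schemes have been assessed numerically on small systems [7], while coherent growth protocols [8–10] prepare the state without repairing it. We know of no steady-state scheme with a proven size dependence better than Eq. (1).

Here we replace the quadratic law by the optimal linear one. The total angular momentum reveals which orbital has lost a photon. A register stores this information and directs the pump to that orbital. If the repair stalls, the cavity is emptied and the droplet is regrown. The main step is to prove that stalls are rare enough for regrowth to cost almost nothing.

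Conditioning a repair on a nondemolition signal is familiar from Fock-state stabilization [11,12] and autonomous error correction [13]. The sequence of states used for regrowth is that of Dutta and Mueller [9].

*Isolated system and its zero modes.—* We consider bosons in the lowest Landau level of the plane. The operator $a_m$ annihilates the orbital $z^m/\sqrt{m!}$, normalized with the measure $e^{-|z|^2}d^2z/\pi$. We write $\hat n_m=a_m^\dagger a_m$, $\hat N=\sum_m\hat n_m$ and $\hat L=\sum_m m\hat n_m$. In units of the two-photon gap, the contact interaction is

$$
H=\sum_{i<j}p_{ij},
$$

where $p_{ij}$ projects a pair onto relative angular momentum zero. No confining potential is needed.

Let $P$ project onto the zero modes of $H$. These are spanned by the symmetric polynomial multiples of the Laughlin states

$$
\Psi_n\propto\prod_{i<j\le n}(z_i-z_j)^2 .
$$

Photon loss maps zero modes to zero modes. Moreover, $\Psi_n$ is the only $n$-photon zero mode with $\hat L=n(n-1)$.

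The occupations $\nu_{n,m}=\langle\Psi_n|\hat n_m|\Psi_n\rangle$ are positive for $m\le2n-2$ and vanish otherwise. Extracting the highest power of one coordinate, and using the uniqueness just noted, gives

$$
a_{2n}\Psi_{n+1}=\sqrt{\nu_{n+1,2n}}\,\Psi_n,\qquad
Pa_{2n}^\dagger\Psi_n=\sqrt{\nu_{n+1,2n}}\,\Psi_{n+1}.\tag{2}
$$

We take one nonelementary result from the literature: for every photon number,

$$
H\ge\gamma\,(1-P),\qquad \gamma=3/250 .\tag{3}
$$

This planar bosonic gap is due to Seidel and Tang. It is stated in Ref. [14], Sec. I F, Eq. (29), read with Eqs. (15), (16) and (24) there, and its proof is in the archived releases cited in that section.

*Losses and conditional pumping.—* Loss is described by the jump operators $\sqrt\kappa\,a_m$, and the lost photons are not detected. As in the derivation of Eq. (1) and in Ref. [6], we neglect the spectral tails of the pump. Emission into orbital $m$ then has a jump operator proportional to $Pa_m^\dagger$. The photons stay in the zero-mode space, where the Hamiltonian acts trivially.

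We fix a refilling rate $\Gamma$ and put

$$
G=\kappa/\Gamma,\qquad x=NG .
$$

The register holds a level $n\in\{0,\dots,N\}$, a flag, and the numbers $\mathbf c=(c_0,c_1,\dots)$ of photons recorded as missing from each orbital. With $|\mathbf c|=\sum_mc_m$, the number of unrecorded losses is $d=n-|\mathbf c|-\hat N$. Initially the cavity is empty, $n=0$, $\mathbf c=0$ and the flag is down. Five processes act.

1. **Record.** If $d=1$, then $c_m\to c_m+1$ at rate $\mu$, where $m=n(n-1)-\sum_kkc_k-\hat L$. This is the orbital that lost the photon.
2. **Refill.** If $d=0$, the jump $\sqrt{c_m\Gamma_{n,m}}\,Pa_m^\dagger$ acts together with $c_m\to c_m-1$.
3. **Grow.** If $d=0$, $\mathbf c=0$ and $n<N$, the jump $\sqrt{\Gamma_{n+1,2n}}\,Pa_{2n}^\dagger$ acts together with $n\to n+1$.
4. **Time out.** If $d=0$ and $\mathbf c\ne0$, the flag is raised at rate $\lambda$.
5. **Reset.** If the flag is up or $d\ge2$, processes 1–4 are off and each photon has an additional loss rate $\Gamma$. Once the cavity is empty, the register returns to its initial state at rate $\Gamma$.

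Every condition is a projector built from $\hat N$, $\hat L$ and the register. Inserting these projectors into the jump operators gives a time-independent Lindblad equation. Only one-photon gain and loss change the state of the light.

The bare emission rates are

$$
\Gamma_{n,m}=\frac{\Gamma}{\max(\nu_{n,m},\,1/b)} .\tag{4}
$$

This profile compensates the small matrix elements of weakly occupied orbitals, up to a factor $b$. The actual rate of a transition into a Laughlin state is at most $\Gamma_{n,m}\nu_{n,m}\le\Gamma$.

*Results.—* Let $F$ be the steady-state population of $\Psi_N$. In any Markovian scheme that repopulates the target from orthogonal states at a rate of at most $\Gamma$, one has $\dot F\le-N\kappa F+\Gamma(1-F)$. Therefore

$$
1-F\ge\frac{NG}{1+NG}.\tag{5}
$$

Our main result is that this limit can be reached. Choose $b=N^{3/2}$, $\mu=N\Gamma$ and $\lambda=\kappa/\sqrt x$. Then the steady state is unique and, for all $N$ and $G$ with $NG\le1$,

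$$
\boxed{\;1-F\le(N+3)\,G+C\,(NG)^{3/2}.\;}\tag{6}
$$

The mean time to reach $\Psi_N$ from the vacuum is at most $CN/\Gamma$. Throughout, $C$ denotes constants independent of $N$ and of all rates.

Equations (5) and (6) agree, including the prefactor, when $N$ is large and $NG$ is small. In particular, if $G\to0$ with $G^{-1/2}\ll N\ll G^{-1}$, then $F\to1$ while $F_{\rm step}\to0$.

This comparison holds at equal refilling speed. A uniform pump of bare rate $\Gamma_e$ refills the hole $a_m\Psi_N$ at rate $\Gamma_e\nu_{N,m}$. The mean of the nonzero $\nu_{N,m}$ exceeds $1/2$. Limiting these rates to $\Gamma$ therefore forces $\Gamma_e<2\Gamma$, which lowers $G$ in Eq. (1) by less than a factor of two.

Equation (6) follows from three estimates, all proved in the Supplemental Material. They involve

$$
\eta=\frac{N\kappa}{\mu},\qquad
y=\max_{n\le N}\sum_{m=0}^{2n-2}\frac{\kappa}{\Gamma_{n,m}},\qquad
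T=\frac{2N}{\Gamma}+\sum_{n=0}^{N-1}\frac1{g_n},
$$

where $g_n=\Gamma_{n+1,2n}\nu_{n+1,2n}$ is the growth rate. We also let $f$ be the largest rate, over $n\le N$, at which $\Psi_n$ suffers a loss that ends in a reset instead of a repair.

The first estimate relates the fidelity and the mean preparation time to $f$:

$$
\frac{1-F}{F}\le\eta+(1+\eta)\,e^{fT}f\Big(T+\frac1\lambda\Big),\qquad
t_{\rm prep}\le(1+\eta)\,e^{fT}\,T\Big(1+\frac f\lambda\Big).\tag{7}
$$

The second is the central one:

$$
f\le\lambda(e^y-1)+N\kappa\eta\,e^y+\kappa E .\tag{8}
$$

The three terms correspond to premature time-outs, unrecorded double losses and fractionalization. For any pump profile one may take $E=Ny$, which counts every pair of simultaneous holes as fatal. For the profile (4) and $x\le1$, one may instead take

$$
E=\big(2016\,\gamma^{-2}+6N/b\big)\,x .\tag{9}
$$

For $b\ge N$ this gains a factor of order $N$. Physically, two holes are unlikely to be close enough to disturb each other.

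The third estimate controls the slowest part of regrowth:

$$
\nu_{k,2k-2}\ge C^{-1}k^{-3/2}.\tag{10}
$$

With the parameters of Eq. (6), we have $\eta=G$ and $y\le(N+2N/b)G\le(N+2)G$. Equation (10) gives $g_n\ge\Gamma/C$, so $T\le CN/\Gamma$ and $\lambda T\le C\sqrt x$. Equations (8) and (9) then give

$$
f/\lambda\le y+Cx^{3/2},\qquad fT\le Cx^{3/2}.
$$

Substitution into Eq. (7) proves Eq. (6) and the bound on the preparation time.

*Weaker resources.—* The linear law survives, over a smaller range of sizes, with a weaker pump or a slower register. The following bounds hold for $NG\le1$. In the last row, $s=N^{7/2}G\le1$.

| Pump | $\mu$ | $\lambda$ | Upper bound on $1-F$ |
|---|---|---|---|
| Eq. (4), $b=N$ | $N\Gamma$ | $\kappa$ | $C(NG+N^{5/2}G^2)$ |
| Eq. (4), $b=N^{3/2}$ | $\Gamma$ | $N\kappa$ | $C(NG+N^3G^2)$ |
| $\Gamma_{n,m}=\Gamma$ | $N\Gamma$ | $N\kappa/\sqrt s$ | $2NG(1+C\sqrt s)$ |

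In the first row, no bare rate $\Gamma_{n,m}$ exceeds the total pump strength $(2N-1)\Gamma$ on the occupied orbitals in Ref. [5]. Here $f\le C\kappa x$ and $T\le CN^{3/2}/\Gamma$, and sizes of order $G^{-4/5}$ are reached.

In the second row, the register is no faster than the refilling. Taking $E=Ny$ gives $f\le CN\kappa x$, while $T\le CN/\Gamma$. Sizes of order $G^{-2/3}$ are reached. In both rows the bound follows from Eq. (7) if $fT\le1$, and is trivial otherwise.

In the last row, the bare rate is exactly that of Ref. [5]. Now $y=(2N-1)G$ and $T\le CN^{5/2}/\Gamma$. With $E=Ny$ we get $f/\lambda\le y(1+C\sqrt s)$ and $\lambda T\le C\sqrt s$. The coefficient of $G$ falls from $N(N+1)/2$ to at most $2N$.

The last two rows do not use the gap (3).

*Experimental remarks.—* Frequency selectivity requires the actual injection rates to be small compared with the interaction energy, which is why we compare schemes at fixed refilling rate. The operators $\hat N$ and $\hat L$ commute with the Hamiltonian, so the recording rate has no such restriction. A dispersive coupling whose mode shifts are linear in $m$ would provide the required signal, extending the number-resolved coupling of Ref. [12]. We have not designed such a device.

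The register also heralds success. Whenever $n=N$, $\mathbf c=0$ and $d=0$, the light is exactly in $\Psi_N$ and the pump is off.

Several limitations remain. Off-resonant emission and violations of rotational symmetry are outside the model. The constant in Eq. (6) is very large with the proven value of $\gamma$, so the equation is a scaling law and not a numerical forecast. Edge theory suggests $\nu_{k,2k-2}\sim k^{-1/2}$ [15], which would make the required compensation much milder, but we do not use this. Finally, the scheme is designed for global fidelity. For $NG\gg1$, where Eq. (5) excludes a high fidelity, the passive pump may remain preferable for local observables.

*Conclusion.—* Hole fractionalization does not force a quadratic infidelity on a lossy Laughlin droplet. A pump directed by the total angular momentum, combined with rare resets, reaches the limit set by the need to replace lost photons. It squares the attainable photon number in order of magnitude and prepares the state in a time linear in that number. Whether the same limit can be reached without a register, or for pinned quasihole states, is left open.

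## Supplemental Material

### I. Fidelity and preparation time

We prove Eq. (7) by unraveling the master equation into quantum jumps. Every trajectory has definite values $\hat N\le N$ and $\hat L\le N(N-1)$, so the state space is finite dimensional. When the flag is down and $d=0$, the rules imply

$$
\hat N=n-|\mathbf c|,\qquad \hat L=n(n-1)-\sum_mmc_m .\tag{S1}
$$

Call the system *ready at level $n$* if also $\mathbf c=0$. The light is then in $\Psi_n$, whatever its history. A loss starts an excursion that ends either in the same ready state or in a reset, and successive excursions are independent. Let $f_n$ be the rate, per unit of ready time, of excursions ending in a reset. Then $f=\max_nf_n$.

A *cycle* runs from the initial state to the end of the next reset. It reaches level $N$ with probability

$$
p=\prod_{n<N}\frac{g_n}{g_n+f_n}\ge e^{-fT}.
$$

Its mean duration has five parts.

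- The time in the target is $t_*=p/f_N\ge e^{-fT}/f$.
- The ready time at lower levels is at most $\sum_n1/g_n$.
- The time with $d=0$ and $\mathbf c\ne0$ before the reset is at most $1/\lambda$. Indeed, $\lambda$ times this time is the mean number of time-outs, which is at most one.
- The reset takes at most $\Gamma^{-1}(1+\sum_{k\le N}1/k)\le2N/\Gamma$.
- The time with $d=1$ before the reset is at most $\eta$ times the sum of the first three parts. Such periods begin at a rate of at most $N\kappa$ and have mean length at most $1/\mu$.

Since $f_N>0$, cycles have finite mean length, and a reset eventually occurs from every state. The renewal theorem gives a unique steady state, in which $F$ is $t_*$ divided by the mean cycle length. This proves the first bound in Eq. (7).

For the second bound, stop a cycle when it reaches the target. The third part is then at most $(1-p)/\lambda\le fT/\lambda$. An attempt therefore lasts at most $(1+\eta)T(1+f/\lambda)$ on average. The mean number of attempts is $1/p$, and Wald's identity completes the proof.

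### II. A variational bound on the reset rate

We use the Dirichlet principle for reversible Markov processes; see Ref. [16] for a quantum version. The form needed here is derived below.

Fix $n$ and abbreviate $\Psi=\Psi_n$, $\nu_m=\nu_{n,m}$ and $\Gamma_m=\Gamma_{n,m}$. Let $\mathcal H_{\mathbf c}$ be the space of zero modes satisfying Eq. (S1), so that $\mathcal H_0=\mathbb C\Psi$. Let $\mathbf e_m$ be the record of a single loss from orbital $m$. Denote by $A_m:\mathcal H_{\mathbf c}\to\mathcal H_{\mathbf c+\mathbf e_m}$ the restriction of $a_m$. Its adjoint is $A_m^\dagger=Pa_m^\dagger$.

Put $q=|\mathbf c|$. A loss is recorded before the next loss with probability

$$
\theta_q=\frac{\mu}{\mu+(n-q-1)\kappa}\ge1-\eta .
$$

The normalized photon state does not change during this wait. Deleting the waiting periods therefore leaves $f_n$ unchanged. The remaining process has loss jumps $\sqrt{\theta_q\kappa}\,A_m$, the original refill jumps, and scalar reset rates

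$$
k_0\le N\kappa\eta,\qquad k_{\mathbf c}\le\lambda+N\kappa\eta\quad(\mathbf c\ne0).
$$

Omit the growth jump, which acts only in the ready state. On a family $Y=(Y_{\mathbf c})$ of Hermitian operators, the Heisenberg generator is

$$
\begin{aligned}
(\mathcal LY)_{\mathbf c}={}&\theta_q\kappa\sum_m\Big[A_m^\dagger Y_{\mathbf c+\mathbf e_m}A_m-\tfrac12\{A_m^\dagger A_m,Y_{\mathbf c}\}\Big]\\
&+\sum_mc_m\Gamma_m\Big[A_mY_{\mathbf c-\mathbf e_m}A_m^\dagger-\tfrac12\{A_mA_m^\dagger,Y_{\mathbf c}\}\Big]-k_{\mathbf c}Y_{\mathbf c}.
\end{aligned}
$$

The weights

$$
w_{\mathbf c}=\theta_0\cdots\theta_{q-1}\prod_m\frac{(\kappa/\Gamma_m)^{c_m}}{c_m!}
$$

obey $w_0=1$ and the detailed-balance relation $(c_m+1)\Gamma_mw_{\mathbf c+\mathbf e_m}=\theta_q\kappa w_{\mathbf c}$.

Define $Q(X,Y)=-\sum_{\mathbf c}w_{\mathbf c}\operatorname{tr}[X_{\mathbf c}(\mathcal LY)_{\mathbf c}]$. Pairing each loss term with the reverse refill term shows that $Q$ is symmetric, with

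$$
Q(Y,Y)=\kappa\sum_{\mathbf c,m}\theta_qw_{\mathbf c}\,\|Y_{\mathbf c+\mathbf e_m}A_m-A_mY_{\mathbf c}\|_2^2+\sum_{\mathbf c}k_{\mathbf c}w_{\mathbf c}\|Y_{\mathbf c}\|_2^2 .\tag{S2}
$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Let $\langle\psi|h_{\mathbf c}|\psi\rangle$ be the probability of reaching $\mathbf c=0$ before a reset, starting from $\psi\in\mathcal H_{\mathbf c}$. Then $h_0=1$ and $(\mathcal Lh)_{\mathbf c}=0$ for $\mathbf c\ne0$. Hence

$$
Q(h,h)=-(\mathcal Lh)_0=k_0+\theta_0\kappa\sum_m\langle a_m\Psi|(1-h_{\mathbf e_m})|a_m\Psi\rangle=f_n .
$$

If $Y_0=1$, then $Q(Y-h,h)=0$. Since $Q$ is nonnegative,

$$
f_n\le Q(Y,Y)\qquad\text{whenever }Y_0=1.\tag{S3}
$$

### III. Influence of other holes on an orbital

Write $a^{\mathbf c}=\prod_ka_k^{c_k}$ and $\mathbf c!=\prod_kc_k!$. We show that, for $x\le1$ and every $m$,

$$
\sum_{\mathbf c}\frac{G^{|\mathbf c|}}{\mathbf c!}\,\big\|P(\hat n_m-\nu_m)a^{\mathbf c}\Psi\big\|^2\le\frac{252}{\gamma^2}\,G\,\nu_m .\tag{S4}
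$$

The right side is of order $G$, although the total weight of the states with holes is of order $NG$.

**Interaction of one photon with a zero mode.** For a set $J$ of particle labels, let $P_J$ project onto the common kernel of the $p_{jk}$ with $j,k\in J$. Let $\pi_j(w)$ project particle $j$ onto the normalized coherent state at $w$. Resolving the center of mass of a pair in coherent states gives

$$
p_{ij}=2\int\frac{d^2w}{\pi}\,\pi_i(w)\pi_j(w).
$$

Two particles in the same coherent state have relative angular momentum zero. Thus $\pi_j(w)\pi_k(w)P_J=0$ for distinct $j,k\in J$, and so $P_J\sum_{j\in J}\pi_j(w)P_J\le1$. This occupancy bound also appears in Ref. [14]. Since $\int d^2w\,\pi_i(w)/\pi=1$, it follows that

$$
P_J\sum_{j\in J}p_{ij}\,P_J\le2\qquad(i\notin J).\tag{S5}
$$

**Energy of an occupation fluctuation.** Put $v=(\hat n_m-\nu_m)\Psi$. This vector is orthogonal to $\Psi$ and has the same photon number and angular momentum. Hence $Pv=0$, and $\xi=H^{-1}v$ is well defined.

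Write $\hat n_m=\sum_i\sigma_i$, where $\sigma_i$ projects particle $i$ onto orbital $m$. Then $p_{ij}v=p_{ij}(\sigma_i+\sigma_j)\Psi$. The vector $\sigma_i\Psi$ is a zero mode in the particles other than $i$, so Eq. (S5) gives

$$
\langle v|H|v\rangle\le2\sum_i\sum_{j\ne i}\|p_{ij}\sigma_i\Psi\|^2\le4\sum_i\|\sigma_i\Psi\|^2=4\nu_m .
$$

The gap (3), which is used only here, implies

$$
\langle\xi|H|\xi\rangle=\langle v|H^{-1}|v\rangle\le4\nu_m/\gamma^2 .\tag{S6}
$$

**Removing $q$ photons.** In first quantization,

$$
\sum_{|\mathbf c|=q}\frac{\|Pa^{\mathbf c}v\|^2}{\mathbf c!}=\sum_{|I|=q}\|P_{I^c}v\|^2,
$$

where $I$ runs over subsets of $\{1,\dots,n\}$ and $I^c$ is the complement. Let $H_I$ be the sum of the $p_{ij}$ over pairs that meet $I$. All other pair terms are annihilated by $P_{I^c}$, so $P_{I^c}v=P_{I^c}H_I\xi$. Factoring $H_I=H_I^{1/2}H_I^{1/2}$ and using Eq. (S5),

$$
\|P_{I^c}v\|^2\le\|P_{I^c}H_IP_{I^c}\|\,\langle\xi|H_I|\xi\rangle\le\Big[2q+\binom q2\Big]\langle\xi|H_I|\xi\rangle .
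$$

A given pair meets at most $2\binom{n-1}{q-1}$ of the sets $I$. Also $G^j\binom{n-1}{j}\le x^j/j!$. With Eq. (S6),

$$
\begin{aligned}
\sum_{\mathbf c}\frac{G^{|\mathbf c|}}{\mathbf c!}\|Pa^{\mathbf c}v\|^2
&\le\frac{4\nu_m}{\gamma^2}\sum_{q\ge1}q(q+3)\binom{n-1}{q-1}G^q\\
&\le\frac{4G\nu_m}{\gamma^2}(x^2+6x+4)e^x\le\frac{120\,G\nu_m}{\gamma^2}.
\end{aligned}\tag{S7}
$$

**Repeated loss from the same orbital.** Commuting $\hat n_m$ through $a^{\mathbf c}$ gives

$$
P(\hat n_m-\nu_m)a^{\mathbf c}\Psi=Pa^{\mathbf c}v-c_m\,a^{\mathbf c}\Psi .
$$

For the last term, use $c_m^2\le qc_m$ and

$$
\sum_{|\mathbf c|=q}\frac{c_m}{\mathbf c!}\|a^{\mathbf c}\Psi\|^2=\binom{n-1}{q-1}\nu_m .
$$

These give

$$
\sum_{\mathbf c}\frac{G^{|\mathbf c|}}{\mathbf c!}c_m^2\|a^{\mathbf c}\Psi\|^2\le G\nu_m(1+x)e^x\le6G\nu_m .
$$

Combining this with Eq. (S7) through $\|\alpha-\beta\|^2\le2\|\alpha\|^2+2\|\beta\|^2$, and using $\gamma\le1$, proves Eq. (S4).

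### IV. Choice of the trial operator

For a record supported on $m\le2n-2$, define

$$
u_{\mathbf c}=\frac{a^{\mathbf c}\Psi}{\prod_m\nu_m^{c_m/2}},\qquad
R_{\mathbf c}=\frac{|u_{\mathbf c}\rangle\langle u_{\mathbf c}|}{\max(1,\|u_{\mathbf c}\|^2)} .
$$

Then $R_0=1$ and $\|R_{\mathbf c}\|_2\le1$. We take $Y_{\mathbf c}=R_{\mathbf c}$ on a chosen set of such records, and $Y_{\mathbf c}=0$ elsewhere. For any such choice, the second sum in Eq. (S2) is at most

$$
\lambda(e^y-1)+N\kappa\eta\,e^y .
$$

To prove Eq. (8), it remains to bound the first term of Eq. (S2) by $\kappa E$.

Its contributions with $m>2n-2$ vanish, because then $a_mu_{\mathbf c}=0$. Those with $\mathbf c=0$ vanish if we keep all records with $|\mathbf c|=1$, because $R_{\mathbf e_m}$ is the projector onto $a_m\Psi$.

**Arbitrary pump profile.** Keep only the records with $|\mathbf c|\le1$. The surviving contributions have $\mathbf c=\mathbf e_k$. They sum to at most $\kappa(n-1)\sum_kw_{\mathbf e_k}\le\kappa Ny$. This proves Eq. (8) with $E=Ny$.

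**The profile (4).** Call an orbital $m\le2n-2$ *strong* if $\nu_m\ge1/b$, and *weak* otherwise. Keep the records with $|\mathbf c|\le1$ and all records containing only strong orbitals. For the latter,

$$
w_{\mathbf c}\le\frac{G^{|\mathbf c|}}{\mathbf c!}\prod_m\nu_m^{c_m}.\tag{S8}
$$

Three kinds of contribution survive.

*(a) The record and $m$ are both strong.* Write $u=u_{\mathbf c}$ and $u'=a_mu/\sqrt{\nu_m}$. Put $M=\max(1,\|u\|^2)$, $M'=\max(1,\|u'\|^2)$ and $\delta=P(\hat n_m-\nu_m)u/\nu_m$. Then

$$
A_m^\dagger u'=\sqrt{\nu_m}\,(u+\delta),\qquad \|u'\|^2=\|u\|^2+\langle u|\delta\rangle .
$$

The first identity gives

$$
R_{\mathbf c+\mathbf e_m}A_m-A_mR_{\mathbf c}=\frac{\sqrt{\nu_m}}{M'}\,|u'\rangle\big\langle\delta+(1-M'/M)u\big| .
$$

The second gives $|M'-M|\le\|u\|\|\delta\|$, and hence $|1-M'/M|\,\|u\|\le\|\delta\|$. Since $\|u'\|\le M'$, the squared Hilbert–Schmidt norm of the last display is at most $4\nu_m\|\delta\|^2$.

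By Eqs. (S8) and (S4), these contributions sum to at most

$$
4\kappa\sum_{m\ \rm strong}\frac1{\nu_m}\sum_{\mathbf c}\frac{G^{|\mathbf c|}}{\mathbf c!}\|P(\hat n_m-\nu_m)a^{\mathbf c}\Psi\|^2\le\frac{2016}{\gamma^2}\,\kappa x,
$$

because there are fewer than $2N$ orbitals.

*(b) The record is nonzero and strong, and $m$ is weak.* Now $Y_{\mathbf c+\mathbf e_m}=0$ and $\|A_mR_{\mathbf c}\|_2\le\|a_mu_{\mathbf c}\|$. The sum is at most

$$
\kappa\sum_{m\ \rm weak}\sum_{\mathbf c\ne0}\frac{G^{|\mathbf c|}}{\mathbf c!}\|a^{\mathbf c}a_m\Psi\|^2=\kappa\big[(1+G)^{n-1}-1\big]\sum_{m\ \rm weak}\nu_m\le\frac{4N}{b}\,\kappa x .
$$

*(c) The record is a single weak orbital $k$.* Here $w_{\mathbf e_k}\le G/b$ and $\sum_m\|A_mR_{\mathbf e_k}\|_2^2=n-1$. Summing over $k$ gives at most $2N\kappa x/b$.

Adding the three bounds and applying Eq. (S3) proves Eq. (9).

### V. Occupation of the outermost orbital

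We prove Eq. (10) by a particle-removal argument in the spirit of Widom's insertion method [17]. Let

$$
D_k=\prod_{i<j\le k}(z_i-z_j),\qquad Z_k=\int|D_k|^4\prod_{i=1}^ke^{-|z_i|^2}\frac{d^2z_i}{\pi}.
$$

The coefficient of $z_k^{2k-2}$ in $D_k^2$ is $D_{k-1}^2$. Hence

$$
\nu_{k,2k-2}=k\,(2k-2)!\,Z_{k-1}/Z_k .\tag{S9}
$$

Let $\mathbb E$ denote the average over positions in the state $\Psi_k$. Orbital $m$ has $\langle|z|^2\rangle=m+1$, and $\hat L=k(k-1)$, so $\mathbb E|z_1|^2=k$. The function $k^{-1}e^{-|z|^2/k}$ integrates to one against $d^2z/\pi$. Therefore

$$
\frac{Z_{k-1}}{Z_k}=\mathbb E\Big[\frac1k\,e^{(1-1/k)|z_1|^2}\prod_{j>1}|z_1-z_j|^{-4}\Big].
$$

Jensen's inequality and permutation symmetry yield

$$
\ln\frac{Z_{k-1}}{Z_k}\ge-\ln k+k-1-\frac4k\,\mathbb E\ln|D_k|^2 .\tag{S10}
$$

Consider the matrix with entries $z_i^j/\sqrt{2^jj!}$, where $0\le j<k$. Its $i$th row has squared norm at most $e^{|z_i|^2/2}$. Hadamard's inequality gives

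$$
|D_k|^2\le e^{\sum_i|z_i|^2/2}\prod_{j<k}2^jj! .
$$

Summing Stirling's formula gives $\sum_{j<k}\ln j!=\tfrac12k^2\ln k-\tfrac34k^2+O(k)$. Thus

$$
\mathbb E\ln|D_k|^2\le\tfrac12k^2\ln(2k)-\tfrac14k^2+O(k),
$$

and Eq. (S10) becomes

$$
\ln(Z_{k-1}/Z_k)\ge-2k\ln(2k)+2k-\ln k-O(1).
$$

Finally, $\ln[k(2k-2)!]=2k\ln(2k)-2k-\tfrac12\ln k+O(1)$. Substituting both expressions into Eq. (S9) gives $\ln\nu_{k,2k-2}\ge-\tfrac32\ln k-O(1)$, which is Eq. (10).
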